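\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}

\title{Heavy Independent Sets in Triangle-Free Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Mnich proved that an $n$-vertex triangle-free plane graph without separating $4$-cycles has an independent set of size at least $n/(3-\varepsilon)$, for an absolute constant $\varepsilon>0$. They conjectured that the fractional chromatic number of such graphs is also bounded away from $3$. We prove this conjecture. Its special case for planar graphs of girth five was known only for bounded maximum degree. It follows that the supremum of the fractional chromatic number over triangle-free plane graphs with at most $k$ separating $4$-cycles is $3-\Theta(1/(k+1))$. We also extend the fixed-parameter algorithm of Dvo\v{r}\'ak and Mnich to graphs with positive integer vertex weights.
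\end{abstract}

\section{Introduction}
Triangle-free planar graphs are $3$-colorable by Gr\"otzsch's theorem~\cite{Gr}. Hence, however nonnegative weights are placed on their vertices, some independent set carries a third of the total weight. The constant $1/3$ is optimal even for unit weights, as Jones~\cite{Jo} found $n$-vertex examples with independence number $(n+1)/3$. His examples contain long chains of separating $4$-cycles. Dvo\v{r}\'ak and Mnich~\cite{DM} showed that without such cycles the independence number is at least $n/(3-\varepsilon)$. From a more general form of this bound they derived an algorithm that decides in time $2^{O(\sqrt k)}n$ whether a triangle-free planar graph has an independent set of size at least $(n+k)/3$.

Asking for the same improvement under all weightings amounts to asking for a bound on the fractional chromatic number $\chi_f$. Such a bound is Conjecture~1 of~\cite{DM}, also posed by Dvo\v{r}\'ak, Sereni and Volec~\cite{DSV}. Our main result confirms it.

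\begin{theorem}\label{thm:main}
There exists $\varepsilon>0$ such that $\chi_f(G)\le 3-\varepsilon$ for every triangle-free plane graph $G$ without separating $4$-cycles.
\end{theorem}

In particular, Conjecture~2 of~\cite{DM} holds.

\begin{corollary}
There exists $\varepsilon>0$ such that $\chi_f(G)\le 3-\varepsilon$ for every planar graph $G$ of girth at least five.
\end{corollary}

Theorem~\ref{thm:main} has consequences for all triangle-free planar graphs. Following~\cite{DM}, call a subgraph $H$ of a plane graph $G$ \emph{$4$-swept} if $H$ has no separating $4$-cycle and each face of $H$ is a face of $G$ or is bounded by a $4$-cycle. Write $\alpha_w(G)$ for the largest weight of an independent set. The next statement, restricted to unit weights, is the bound on which all results of~\cite{DM} rest.

\begin{theorem}\label{thm:swept}
There exists $c>0$ such that for every triangle-free plane graph $G$, every $4$-swept subgraph $H$ and all nonnegative vertex weights $w$,
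\[\alpha_w(G)\ge \frac{w(V(G))+c\,w(V(H))}{3}.\]
\end{theorem}

This yields a weighted version of their algorithm. We count arithmetic operations at unit cost.

\begin{theorem}\label{thm:alg}
Given an $n$-vertex triangle-free planar graph $G$, positive integer vertex weights $w$ and an integer $k\ge0$, one can decide in time $2^{O(\sqrt k)}n$ whether $\alpha_w(G)\ge (w(V(G))+k)/3$.
\end{theorem}

We also determine, up to a constant factor, the effect of any given number of separating $4$-cycles.

\begin{theorem}\label{thm:range}
There exists $c>0$ such that the following hold for every triangle-free plane graph $G$.
\begin{itemize}
\item[(a)] If $G$ has at most $k$ separating $4$-cycles, then $\chi_f(G)\le 3-c/(k+1)$.
\item[(b)] If $G$ has no $d+1$ pairwise nested separating $4$-cycles, then $\chi_f(G)\le 3-c^{d+1}$.
\end{itemize}
For every $k\ge0$, some graph as in (a) has $\chi_f(G)\ge 3-1/(k+2)$.
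\end{theorem}

\subsection{Organization and proof outline}
The argument of~\cite{DM} deletes a few vertices so that many others become far apart. With weights, those few vertices may be too heavy to delete, and we proceed differently.

Section~\ref{sec:cuts} obtains random cuts from $T$-joins. Section~\ref{sec:pieces} splits the graph along separating $5$-cycles into a tree of pieces. In Section~\ref{sec:surplus} we show that a random cut collects at least a third of the weight of each piece. It collects noticeably more unless the piece is small and has girth five, or a light set of vertices meets all its $4$-faces and all short faces along its boundary.

The latter two kinds of pieces need a second construction. In Section~\ref{sec:states} we introduce a family of good distributions on the independent sets of a $5$-cycle. In Section~\ref{sec:extend} we show that these pieces gain weight from any good distribution on their boundary, while passing good distributions on to their children. Section~\ref{sec:proofs} plays the two constructions against each other and proves the theorems.

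\subsection{Related Work}
Steinberg and Tovey~\cite{ST} proved that $n$-vertex triangle-free planar graphs satisfy $\alpha\ge(n+1)/3$, and the extremal graphs were determined in~\cite{DMMP}. Dvo\v{r}\'ak and Venters~\cite{DV} described the graphs with $\alpha$ close to $n/3$ and gave a linear kernel for the unweighted problem. These results do not allow weights.

Theorem~\ref{thm:main} was known for maximum degree at most four~\cite{DSV}. The closest result is due to Dvo\v{r}\'ak and Hu~\cite{DH}, who proved $\chi_f\le3-\varepsilon(\Delta)$ for planar graphs of girth five and maximum degree $\Delta$. Bonamy, Kardo\v{s}, Kelly and Postle~\cite{BKKP} proposed an approach to the girth five case through induced forests. For all triangle-free planar graphs, the bound $3-3/(3n+1)$ of~\cite{DSV} was improved to $3-3/(2n+1)$ in~\cite{DH}. As reported in~\cite{CMNN}, a recent preprint of Hu, Li and Wang obtains $3n/(n+1)$, and $(2k+1)n/(kn+1)$ for girth $2k+3$. For girth five, all of these bounds tend to $3$.

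The correspondence between cuts in planar graphs and $T$-joins goes back to Hadlock~\cite{Ha}. Chen, Li and Wang~\cite{CLW} recently combined it with the Edmonds--Johnson theorem to bound the frustration index in terms of the girth. We claim no novelty for Lemma~\ref{lem:cut}, or for the case of Lemma~\ref{lem:order} without $4$-faces. The proof of Lemma~\ref{lem:differ} follows the method of Borodin, Kostochka, Lidick\'y and Yancey~\cite{BKLY}, and Lemma~\ref{lem:fill} adapts the treatment of $4$-faces in~\cite{DV}.

\subsection{Preliminaries}
By \emph{girth five} we mean girth at least five. A cycle of a plane graph is \emph{separating} if there are vertices on both sides of it. The length $|f|$ of a face $f$ is the total length of its boundary walks, and a \emph{$k$-face} is a face whose boundary is a $k$-cycle. Weights are nonnegative reals.

The \emph{marginal} of $v$ in a random set $I$ is $\Pr[v\in I]$. By the minimax theorem, the following are equivalent: $\chi_f(G)\le1/x$; $\alpha_w(G)\ge x\,w(V(G))$ for all $w$; and $G$ has a random independent set with all marginals at least $x$. To \emph{thin} a random set is to lower its marginals to prescribed values by discarding vertices using independent coins. If $v$ is thinned from $x$ to $x'$ and another vertex $u$ ends with marginal at most $x''$, then
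\begin{equation}\label{eq:thin}
\Pr[u\text{ and }v\text{ are both in the thinned set}]\le x''x'/x .
\end{equation}

We use four known results on colorings and independent sets.

\begin{proposition}[\cite{Gr,Ak}]\label{prop:ext}
If a face of a triangle-free plane graph is bounded by a cycle of length at most five, then every $3$-coloring of this cycle extends to the graph.
\end{proposition}

\begin{proposition}[\cite{DM}]\label{prop:dm}
There exists $\gamma_0>0$ such that every $n$-vertex planar graph of girth five has an independent set of size at least $(1/3+\gamma_0)n$.
\end{proposition}

\begin{proposition}[\cite{KY}]\label{prop:ky}
Every $4$-critical graph $F$ satisfies $5|V(F)|-3|E(F)|\le2$.
\end{proposition}

\begin{proposition}[\cite{DH}]\label{prop:dh}
For each vertex $v$ of a triangle-free planar graph, there is a random independent set with marginal at least $1/2$ at $v$ and at least $1/3$ elsewhere.
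\end{proposition}

\section{Random Cuts in Plane Graphs}\label{sec:cuts}
Consider a plane multigraph whose edges are marked \emph{equal} or \emph{unequal}. A vertex set $A$ divides the vertices into two \emph{sides}, $A$ and its complement. An unequal edge is \emph{violated} if its ends are on the same side, and an equal edge is violated if they are on different sides. A cycle is \emph{frustrated} if it has an odd number of unequal edges.

\begin{lemma}\label{lem:cut}
Let $p\ge0$ be a function on the edges whose sum on every frustrated cycle is at least $1$. There is a random set $A$, with the same distribution as its complement, that violates each edge $e$ with probability at most $p(e)$.
\end{lemma}
\begin{proof}
We may assume the multigraph is connected. Let $N$ be the set of unequal edges, and let $T$ be the set of vertices of the dual that have odd degree in $N$. An edge set $J$ is the set of edges violated by some $A$ exactly when $J\triangle N$ is a cut, that is, when $J$ is a $T$-join of the dual. A $T$-cut of the dual is an edge-disjoint union of primal cycles and has an odd number of unequal edges, so it contains a frustrated cycle. Thus $p$ has sum at least $1$ on every $T$-cut. By the theorem of Edmonds and Johnson~\cite{EJ}, such a vector $p$ is coordinatewise at least a convex combination of incidence vectors of $T$-joins. Sample $J$ from this combination and let $A$ be a uniformly chosen side of $J\triangle N$.
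\end{proof}

A \emph{framed graph} is a triangle-free plane graph $P$ whose outer face is bounded by a $5$-cycle $C=c_1c_2c_3c_4c_5$, its \emph{frame}. Indices are taken modulo $5$. We write $U=V(P)\setminus V(C)$ and call the edges not in $C$ \emph{inner}. Weights $w$ are given on $U$ only, and $W=w(U)$. The weight of an inner edge, or of a face, is the least weight of its vertices in $U$. For $S\subseteq V(C)$, let $h_w(S)$ be the largest weight of an independent subset of $U$ with no neighbor in $S$.

If $|U|=n$ and $P$ has $m$ inner edges and $\kappa$ components, then $P$ has $m-n+\kappa$ inner faces, of total length $2m+5$. Hence
\begin{equation}\label{eq:euler}
5n-3m=5(\kappa-1)+\sum_{f\text{ inner}}(|f|-5).
\end{equation}
For $t\ge0$, let $P_t$ be the subgraph induced by $V(C)$ and the vertices of weight greater than $t$. If $P$ has girth five, then the right side of~\eqref{eq:euler} is nonnegative for each $P_t$, and integrating over $t$ gives
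\begin{equation}\label{eq:dense}
\sum_{e\text{ inner}}w(e)\le\tfrac53W.
\end{equation}

Let $S,S'\subseteq V(C)$ be disjoint and nonempty. A \emph{conflict} is a path with internal vertices in $U$ that either has length three and both ends in the same one of $S,S'$, or has length four and one end in each.

\begin{lemma}\label{lem:two}
Let $P$ be a framed graph of girth five, and let $E'$ be the set of inner edges with both ends in $U\cup S\cup S'$. If $p\ge1/5$ on $E'$ and $p$ has sum at least $1$ on every conflict, then
\[h_w(S)+h_w(S')\ge W-\sum_{e\in E'}p(e)w(e).\]
\end{lemma}
\begin{proof}
Mark the edges of $E'$ unequal. In place of $C$, draw a path through $S\cup S'$ whose edges have $p=0$. Mark an edge of this path unequal if it joins $S$ to $S'$, and equal otherwise.

A frustrated cycle with at most one vertex on $C$ has length at least five. Split any other frustrated cycle at its vertices on $C$. By parity, one of the segments runs through $U$ and is either odd with ends in the same set or even with ends in different sets. Since $P$ has girth five, this segment is a conflict or has length at least five. So Lemma~\ref{lem:cut} applies, and it puts $S$ on one side and $S'$ on the other.

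From each violated edge delete a lightest end in $U$. The rest of $U$ splits into two independent sets, one with no neighbor in $S$ and one with no neighbor in $S'$. Now take expectations.
\end{proof}

\section{Pieces}\label{sec:pieces}
A \emph{piece} is a framed graph with $U\ne\emptyset$ and no separating cycle of length at most five. In a piece, every cycle of length at most five other than $C$ bounds an inner face, because it is induced and has a vertex of $C$ outside it. We call inner $5$-faces \emph{pentagons}. A \emph{rim face} is a $4$-face or pentagon that shares an edge with $C$.

A piece is \emph{degenerate} if some $y\in U$ has two neighbors on $C$. Then $U=\{y\}$, and we call $y$ a \emph{twin} of the vertex of $C$ with the same two neighbors. A nondegenerate piece has the following properties.
\begin{itemize}
\item[(P1)] A $4$-face or pentagon meets $C$ in at most one vertex, or in an edge, or (for a pentagon) in a path with two edges.
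\item[(P2)] No path of length three joins opposite vertices of a $4$-face.
\end{itemize}
Property (P1) holds since $C$ is induced and contains every common neighbor of two of its vertices. A path violating (P2) would form a theta graph with the $4$-face. The outermost of its three cycles does not bound an inner face, so it is $C$, and the remaining vertex has two neighbors on $C$.

A \emph{state} is a probability distribution on the subsets of the vertex set of a $5$-cycle. Let $\cS$ be a nonempty family of states that is invariant under the automorphisms of the cycle. An \emph{$\cS$-continuation} of a state $s$ in a weighted nondegenerate piece consists of the following jointly distributed sets:
\begin{itemize}
\item a set $S\subseteq V(C)$ with distribution $s$;
\item an independent set $I\subseteq U$ with no neighbor in $S$;
\item for each pentagon $f$, a set $S_f$ with $(S\cup I)\cap V(f)\subseteq S_f\subseteq V(f)$ and distribution in $\cS$.
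\end{itemize}
Its \emph{profit} is $\E\,w(I)-W/3$.

\begin{lemma}\label{lem:glue}
Let $G$ be a nonbipartite triangle-free plane graph without separating $4$-cycles, with weights $w$. There are weighted nondegenerate pieces $P^1,\ldots,P^\ell$, of total weight $w(V(G))$, with the following property for each family $\cS$ as above. If for each $i$ every state in $\cS$ has an $\cS$-continuation in $P^i$ of profit at least $g_i$, then $\alpha_w(G)\ge w(V(G))/3+\sum_i g_i$.
\end{lemma}
\begin{proof}
Some face of $G$ is not a $4$-face. Draw a new, disjoint $5$-cycle in it and make its empty side the outer face. This creates no separating $4$-cycle. Repeatedly cut along separating $5$-cycles, keeping the cycle in both parts. We obtain a rooted tree of pieces in which the frame of each child bounds a pentagon of its parent. Each vertex of $G$ lies in the set $U$ of exactly one piece, and each edge of $G$ is inner in exactly one piece.

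Proceeding upward from the leaves, move the weight of each twin to the vertex of which it is a twin. The $P^i$ are the nondegenerate pieces with the resulting weights.

Give the root frame any state in $\cS$ and proceed downward, building a random set $J\subseteq V(G)$. In a nondegenerate piece, sample the continuation conditionally on $S$, add $I$ to $J$, and pass $S_f$ to the child in $f$ as its set $S$. In a degenerate piece where $y$ is a twin of $z$, add $y$ to $J$ if $z\in J$, and pass on $S$ with $z$ replaced by $y$.

By induction, in each piece the distribution of $S$ lies in $\cS$, we have $J\cap V(C)\subseteq S$, and no inner edge has both ends in $J$. The expected weight of $J$ is at least the claimed bound.
\end{proof}

\section{The Surplus of a Piece}\label{sec:surplus}
Throughout this section, $P$ is a nondegenerate piece. The \emph{cut state} $\nu$ is the uniform distribution on the five nonadjacent pairs of the $5$-cycle and their five complements. These are the ten sets for which exactly one edge has both ends on the same side. The \emph{surplus} $g=g(w)$ is the largest profit of a $\{\nu\}$-continuation of $\nu$. From the definitions,
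\begin{gather}
h_w(\emptyset)\ge\E_{S\sim\nu}h_w(S)\ge W/3+g,\label{eq:hg}\\
g(w)\ge g(w')-\xi W/3\quad\text{whenever }(1-\xi)w\le w'\le w.\label{eq:perturb}
\end{gather}

Fix an ordering of $V(P)$ that begins with $V(C)$. A \emph{peak} of a $4$-face is a vertex that comes after both of its neighbors on that face. Each $4$-face has one peak or two opposite peaks, and by (P1) they lie in $U$. For $v\in U$, let $d(v)$ be the number of earlier neighbors of $v$, and let $\phi(v)$ be the number of $4$-faces with peak $v$.

\begin{lemma}\label{lem:order}
Let $r=4/15$, or let $r=1/5$ if all $4$-faces are rim faces. There is a $\{\nu\}$-continuation of $\nu$ such that, for all $v\in U$,
\[\Pr[v\in I]\ge\frac12-\frac{d(v)}{10}+\Bigl(\frac1{10}-\frac r4\Bigr)\phi(v).\]
\end{lemma}
\begin{proof}
Mark all edges of $P$ unequal, with $p=1/5$. In each $4$-face draw the diagonal joining the two neighbors of a peak, and mark it equal, with $p=r$.

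Consider a frustrated cycle with $j$ edges of $P$ and $q$ diagonals, so that $j$ is odd. If $q=0$, then $j\ge5$. Otherwise, replacing diagonals by paths of length two gives an odd closed walk, and (P2) shows that $j+2q\ge7$. Hence $j/5+4q/15\ge1$. Also $j/5+q/5\ge1$, unless $j=1$ and $q=3$.

Suppose all $4$-faces are rim faces. Then each diagonal joins some $x\in V(C)$ to some $u\in U$, and the unique neighbor of $u$ on $C$ is adjacent to $x$. A cycle with $j=1$ and $q=3$ can be written $xux'u'$, with $x,x'\in V(C)$ and $u'x\in E(P)$. Then $x$ is adjacent to $x'$, and the neighbor of $u$ on $C$ is adjacent to both, which gives a triangle.

Thus Lemma~\ref{lem:cut} supplies a random set $A$. Each $5$-cycle always has a violated edge, and has at most one in expectation. So it has exactly one, chosen uniformly, and $A$ restricted to the cycle has distribution $\nu$. Put $S=A\cap V(C)$ and $S_f=A\cap V(f)$.

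For $v\in U$, let $L_v$ be the graph on the earlier neighbors of $v$ formed by the diagonals of the faces with peak $v$. It is a disjoint union of paths, or a cycle through all neighbors of $v$. In the first case, put $v$ in $I$ if $v\in A$ and no earlier neighbor of $v$ is in $A$. In the second case, put $v$ in $I$ if no neighbor of $v$ is in $A$; such a vertex has no later neighbor and lies on no pentagon. This defines a continuation.

Let $u_1\ldots u_k$ be a path component of $L_v$. If some $u_i$ is on the side of $v$, then the closed walk $vu_1\ldots u_kv$ has a violated edge before $u_i$ and one after it. This has probability at most
\[\tfrac12\bigl(\tfrac25+(k-1)r\bigr)=\tfrac k5-(k-1)\bigl(\tfrac15-\tfrac r2\bigr).\]
Summing over components, and using the symmetry between the sides, gives the bound in the first case. If $L_v$ is a cycle, it has an even number of violated edges. So all neighbors of $v$ are on one side with probability at least $1-d(v)r/2$. As $\phi(v)=d(v)$, the bound follows again.
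\end{proof}

Let $n_t$, $m_t$ and $f_t$ be the numbers of vertices of $U$, inner edges and $4$-faces of $P$ contained in $P_t$. Put
\[\sigma_t=5n_t-3m_t+f_t,\qquad\Sigma=\int_0^\infty\sigma_t\,dt.\]
Order $U$ by nonincreasing weight, and let $\Pi$ be the total weight of the $4$-faces with two peaks.

\begin{lemma}\label{lem:slack}
\begin{itemize}
\item[(a)] We have $30g\ge\Sigma+\Pi$.
\item[(b)] We have $\sigma_t\ge0$, and $\sigma_t\ge1$ if $0<n_t<|U|$. At most $6\sigma_t$ vertices of $U\cap V(P_t)$ have a neighbor outside $P_t$.
\item[(c)] If $w\equiv1$ and $P$ has a $4$-face, then $g\ge1/60$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $W=\int n_t\,dt$, $\sum w(v)d(v)=\int m_t\,dt$ and $\sum w(v)\phi(v)\ge\int f_t\,dt+\Pi$. Now (a) follows from Lemma~\ref{lem:order} with $r=4/15$.

If $P_t$ consists of $C$ and isolated vertices, then $\sigma_t=5n_t$ and (b) is clear. Otherwise, every inner face of $P_t$ of length at most five is a face of $P$. By~\eqref{eq:euler},
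\[\sigma_t=5(\kappa(P_t)-1)+\sum_{|f|\ge6}(|f|-5),\]
with the sum over faces of $P_t$. Each vertex outside $P_t$ lies in a face of length at least six. Its neighbors in $P_t$ are isolated in $P_t$ or lie on a boundary walk of that face. This gives (b).

In (c), if some $4$-face is not a rim face, then it has two opposite vertices in $U$. Ordering them last gives $\Pi\ge1$. Otherwise we can take $r=1/5$, which raises the coefficient of $\phi$ from $1/30$ to $1/20$ and gives $g\ge1/60$.
\end{proof}

\begin{lemma}\label{lem:clean}
For $0<\beta\le1/10$, there is a set $X\subseteq U$ with $w(X)\le240g/\beta+400\beta W$ that meets every $4$-face other than the rim faces, and such that $w(u)\ge(1-\beta)w(v)$ for all adjacent $u,v\in U\setminus X$.
\end{lemma}
\begin{proof}
Let $X_1$ be the set of $v\in U$ with a neighbor $u\in U$ such that $w(u)<(1-\beta)w(v)$. Such a vertex is counted in Lemma~\ref{lem:slack}(b) for all $t$ with $(1-\beta)w(v)\le t<w(v)$. Hence $\beta w(X_1)\le6\Sigma\le180g$.

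Let $\mathcal F$ be the set of $4$-faces that avoid $X_1$ and are not rim faces. Obtain $w'$ by multiplying each weight by $(1-\beta)^2$, independently with probability $1/2$. A face $f\in\mathcal F$ has two opposite vertices in $U$. With probability at least $1/16$, these are the only vertices of $f$ selected. If $w(f)>0$, both are then peaks in the ordering by $w'$. As $(1-\beta)^2\ge4/5$, some outcome has $\Pi(w')\ge\frac1{20}\sum_{f\in\mathcal F}w(f)$. By Lemma~\ref{lem:slack}(a) and~\eqref{eq:perturb},
\[\sum_{f\in\mathcal F}w(f)\le600\,g(w')\le600g+400\beta W.\]
Form $X$ by adding to $X_1$ a lightest vertex in $U$ from each face of $\mathcal F$.
\end{proof}

\begin{lemma}\label{lem:free}
There is an absolute constant $\gamma\in(0,1/10]$ such that $h_w(\emptyset)\ge(1/3+\gamma)W$ for every weighted nondegenerate piece.
\end{lemma}
\begin{proof}
Let $M$ be a large integer. By~\eqref{eq:hg}, we may assume $g\le W/M^4$. Lemma~\ref{lem:clean} with $\beta=M^{-2}$ gives a set $X$ of weight at most $640W/M^2$, and $P[U\setminus X]$ has girth five. Discard the vertices of weight zero. Give each remaining vertex $v$ the level $\lfloor\log_{1-\beta}w(v)\rfloor$, so that the levels of adjacent vertices differ by at most one. Delete the lightest residue class of levels modulo $M$.

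In each remaining component, the ratio of any two weights is at least $(1-\beta)^M\ge1-1/M$. Applying Proposition~\ref{prop:dm} to the components gives
\[h_w(\emptyset)\ge(\tfrac13+\gamma_0)(1-1/M)(1-1/M-640/M^2)W.\]
For large $M$, this is at least $(1/3+\gamma_0/2)W$.
\end{proof}

\begin{lemma}\label{lem:types}
For every $\delta\in(0,1)$ there are $N$ and $c>0$ such that every weighted nondegenerate piece satisfies one of the following.
\begin{itemize}
\item[(i)] $g\ge cW$.
\item[(ii)] $P$ has girth five and $|U|\le N$.
\item[(iii)] Some $X\subseteq U$ with $w(X)\le\delta W$ meets every $4$-face and contains every vertex of $U$ on a rim face.
\end{itemize}
\end{lemma}
\begin{proof}
Let $N=60/\delta$, let $c$ be sufficiently small in terms of $\delta$, and suppose $g<cW$. Let $w_{\min}$ and $w_{\max}$ be the extreme weights.

Suppose $w_{\max}\le\delta W/30$. At most $15$ vertices of $U$ lie on rim faces. Adding them to the set of Lemma~\ref{lem:clean}, taken with $\beta=\delta/1600$, gives (iii).

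Otherwise, Lemma~\ref{lem:slack} gives $w_{\max}-w_{\min}\le\Sigma<30cW\le\xi w_{\max}$, where $\xi=900c/\delta\le1/2$. So $|U|\le2W/w_{\max}\le N$. If $P$ had a $4$-face, then Lemma~\ref{lem:slack}(c) and~\eqref{eq:perturb} would give
\[g\ge w_{\min}/60-\xi W/3\ge(\delta/3600-300c/\delta)W\ge cW.\]
Hence (ii) holds.
\end{proof}

\section{Distributions on the Five-Cycle}\label{sec:states}
For $1\le j\le5$, let $\pi_j$ be uniform on the three sets $\{c_j\}$, $\{c_{j+1},c_{j+3}\}$ and $\{c_{j+2},c_{j+4}\}$. These are the color classes of a $3$-coloring of $C$. Let $\pi_0$ be uniform on the empty set and the five nonadjacent pairs. The \emph{central} states are $\pi_0$ and $\rho_j=(\pi_{j-1}+\pi_{j+1})/2$ for $1\le j\le5$, where the indices $j\pm1$ are taken in $\{1,\ldots,5\}$.

A state $s$ is \emph{dominated by $\nu$} if there is a coupling of $S\sim s$ and $A\sim\nu$ with $S\subseteq A$. The \emph{graph} of the coupling is the bipartite graph on the two supports whose edges are the pairs $(S,A)$ of positive probability.

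\begin{lemma}\label{lem:dom}
Each central state $\rho$ is dominated by $\nu$ through a coupling with connected graph. Every distribution on independent sets of $C$ within total variation distance $1/30$ of $\rho$ is dominated by $\nu$.
\end{lemma}
\begin{proof}
For $\pi_0$, give mass $1/60$ to each $(\emptyset,A)$. For each nonadjacent pair $S$, give mass $1/12$ to $(S,S)$, and mass $1/24$ to $(S,A)$ for the two triples $A\supset S$ in the support of $\nu$. For $\rho_1$, use the following masses, in units of $1/60$; sets are listed by their indices.
\[
\begin{array}{c|cccccccccc}
S\backslash A&13&14&24&25&35&124&134&135&235&245\\\hline
13&6&&&&&&3&1&&\\
14&&6&&&&1&3&&&\\
24&&&6&&&2&&&&2\\
35&&&&&6&&&2&2&\\
2&&&&3&&3&&&2&2\\
5&&&&3&&&&3&2&2
\end{array}
\]
Both graphs are connected, and the other $\rho_j$ are symmetric.

For the second claim we check Hall's condition. Let $\mathcal I$ be a nonempty family of independent sets, and let $\mathcal A$ be the nonempty family of their supersets in the support of $\nu$. If $\nu(\mathcal A)=1$, there is nothing to check. Otherwise, connectivity gives $\rho(\mathcal I)<\nu(\mathcal A)$. Both numbers are multiples of $1/30$, so they differ by at least $1/30$.
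\end{proof}

For $0<\mu\le1/6$, a state is \emph{$\mu$-good} if it is supported on independent sets, all its marginals lie in $[1/3,\,1/3+\mu/1000]$, and each nonadjacent pair has probability at most $1/3-\mu$. For example, $\pi_0$ is $\mu$-good. A \emph{$\mu$-good continuation} is a continuation for the family of $\mu$-good states.

\begin{lemma}\label{lem:decomp}
Every $\mu$-good state $s$ is a convex combination
\[s=\lambda s^*+\frac{3\mu}5\rho+\sum_{j=0}^5\lambda_j\pi_j,\]
where $\lambda\le\mu$, the state $s^*$ is dominated by $\nu$, and $\rho$ is central.
\end{lemma}
\begin{proof}
Let $e$, $z_j$ and $y_j$ be the probabilities of $\emptyset$, $\{c_j\}$ and $\{c_{j-1},c_{j+1}\}$, and let $1/3+\eta_j$ be the marginal of $c_j$. Computing the probability of avoiding $c_{j-1},c_j,c_{j+1}$ in two ways gives
\[y_j=e+z_{j-2}+z_{j+2}+\eta_{j-1}+\eta_j+\eta_{j+1}.\]
Hence $s=6e\pi_0+\sum_{j=1}^53z_j\pi_j+t$, where $t$ is a nonnegative measure on pairs, of mass $3\sum\eta_j\le15\mu/1000$. Computing the probability of avoiding $c_{j-2},c_{j+2}$ gives
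\[e+z_{j-1}+z_j+z_{j+1}=\tfrac13-y_j-\eta_{j-2}-\eta_{j+2}\ge4\mu/5.\]
So either $e\ge\mu/5$, or among any three consecutive $z_j$ one is at least $\mu/5$. In the latter case, two nonadjacent vertices have $z_j\ge\mu/5$.

In both cases, we can take $\frac{6\mu}5\rho$ out of the combination of the $\pi_j$, for some central $\rho$. Let $\lambda s^*=\frac{3\mu}5\rho+t$. Then $s^*$ is within total variation distance $15/615<1/30$ of $\rho$, and Lemma~\ref{lem:dom} applies.
\end{proof}

\section{Extending Good States}\label{sec:extend}
A state $s$ \emph{extends with density $x$} in a framed graph if $S\sim s$ can be coupled with an independent set $I\subseteq U$ that has no neighbor in $S$ and has all marginals at least $x$. By the minimax theorem, this holds exactly when $\E_{S\sim s}h_w(S)\ge xW$ for all $w$.

In a nondegenerate piece, each state dominated by $\nu$ extends with density $1/3$, by~\eqref{eq:hg} and $g\ge0$. So do $\pi_1,\ldots,\pi_5$, by Proposition~\ref{prop:ext}. The uniform distribution on the five nonadjacent pairs is dominated by $\nu$, so Lemma~\ref{lem:free} shows that
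\begin{equation}\label{eq:pi0}
\pi_0\text{ extends with density }1/3+\gamma/6.
\end{equation}
We first treat the pieces of type (ii), for which we need two lemmas.

\begin{lemma}\label{lem:central}
In a nondegenerate piece of girth five, every central state extends with some density greater than $1/3$.
\end{lemma}
\begin{proof}
By~\eqref{eq:pi0} and symmetry, consider $\rho_1$. Suppose that $\E_{\rho_1}h_w\le W/3$ for some $w$ with $W>0$. Since $h_w$ is nonincreasing,
\[W/3\ge\E_{\rho_1}h_w\ge\E_\nu h_w\ge W/3+\Sigma/30.\]
Equality holds throughout. As the coupling of Lemma~\ref{lem:dom} is connected, $h_w(S)=W/3$ for each $S$ in the support of $\rho_1$. Also $\Sigma=0$, so by Lemma~\ref{lem:slack}(b) we may assume $w\equiv1$. Then $\sigma_0=0$, so $P$ has $m=5|U|/3$ inner edges, and by~\eqref{eq:euler} all inner faces are pentagons. Consequently, whenever Lemma~\ref{lem:two} is applied to two sets in the support of $\rho_1$, we must have $\sum p(e)\ge m/5$.

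Let $d_i$ be the number of inner edges at $c_i$. Since $h_w(\emptyset)>W/3$, we have $d_2,d_5\ge1$. Hence no path of length three through $U$ joins $c_1$ to $c_3$ or to $c_4$, as it would bound a face together with $c_2$ or $c_5$, respectively. Put $d_1'=\min(d_1,1)$. There are at most $d_1'$ paths of length four through $U$ from $c_5$ to $c_1$, since such a path bounds a face together with the edge $c_5c_1$.

Apply Lemma~\ref{lem:two} to $\{c_5\}$ and $\{c_1,c_3\}$. Take $p=2/5$ on the edges at $c_3$ and on one edge of the path just mentioned, if it exists, and $p=1/5$ elsewhere. This gives $d_2+d_4\le d_1'+d_3$. Symmetrically, $d_5+d_3\le d_1'+d_4$. Adding these, we get $d_2=d_5=1$ and $d_1\ge1$.

Now apply the lemma to $\{c_5\}$ and $\{c_2\}$, with $p=2/5$ on the edge at $c_5$ and $p=1/5$ elsewhere. This gives $d_1+d_3+d_4\le1$, so $d_3=d_4=0$. Then a pentagon contains the path $c_2c_3c_4c_5$, contrary to (P1).
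\end{proof}

\begin{lemma}\label{lem:differ}
Let $P$ be a framed graph of girth five, and let $u,v$ be distinct vertices, not both on $C$. Every $3$-coloring of $C$ extends to a $3$-coloring of $P$ in which $u$ and $v$ have different colors.
\end{lemma}
\begin{proof}
Add the edge $uv$ and identify the vertices in each color class of $C$, so that $C$ becomes a triangle $T$. Suppose that the resulting graph contains a $4$-critical graph $F$, and let $k=|V(F)\cap V(T)|$. Let $P'\subseteq P$ consist of $C$, the $n'\ge1$ vertices of $F$ outside $T$, and the $m'$ inner edges of $P$ that give rise to edges of $F$. Put $\sigma=5n'-3m'$, which is nonnegative by~\eqref{eq:euler}. Then
\[5|V(F)|-3|E(F)|\ge\sigma+5k-3\tbinom k2-3.\]
For $k\in\{2,3\}$ this is at least $3$.

If $k\le1$, then two adjacent vertices of $C$ have degree two in $P'$. The inner face at these vertices contains three consecutive edges of $C$. It has length at least six, because $P'$ has girth five and no isolated vertex. Thus~\eqref{eq:euler} gives $\sigma\ge1$ for $k=1$, and $\sigma\ge6$ for $k=0$, when $P'$ is disconnected. In all cases we contradict Proposition~\ref{prop:ky}.
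\end{proof}

\begin{lemma}\label{lem:small}
For each $N$ and all sufficiently small $\mu>0$, there is $\eta\in(0,\mu/2000]$ with the following property. In every weighted nondegenerate piece of girth five with $|U|\le N$, every $\mu$-good state has a $\mu$-good continuation of profit at least $\eta W$.
\end{lemma}
\begin{proof}
There are finitely many such pieces. By Lemma~\ref{lem:central}, there is $\gamma_1=\gamma_1(N)>0$ such that all central states extend in all of them with density $1/3+\gamma_1$. Decompose the given state as in Lemma~\ref{lem:decomp}. Extend $s^*$ with density $1/3$ and $\rho$ with density $1/3+\gamma_1$. Extend $\pi_0$ by~\eqref{eq:pi0}, and thin the marginals on $U$ to $1/3$. For $j\ge1$, extend $\pi_j$ by choosing a uniformly random extension of the corresponding $3$-coloring and then a uniformly random color class.

By~\eqref{eq:thin} and Lemma~\ref{lem:differ}, there is $\zeta=\zeta(N)>0$ such that, in the extension of each of $\pi_0,\ldots,\pi_5$, any two vertices not both on $C$ are chosen together with probability at most $1/3-\zeta$. In the whole mixture this probability is at most $1/3-\zeta+2\mu$, which is at most $1/3-\mu$ for $\mu\le\zeta/3$.

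The marginals on $U$ are at least $1/3+3\mu\gamma_1/5$. Thin them to $1/3+\eta$, where $\eta=\min(\mu/2000,\,3\mu\gamma_1/5)$, and put $S_f=(S\cup I)\cap V(f)$. The conditions for vertices and pairs within $C$ are inherited from the given state, so each $S_f$ is $\mu$-good.
\end{proof}

For pieces of type (iii), the gain does not depend on the size of the piece.

\begin{lemma}\label{lem:loose}
Let $P$ be a framed graph of girth five in which no $5$-cycle other than $C$ shares an edge with $C$. Suppose that $h_w(\emptyset)\ge(1/3+\gamma)W$ for all $w$. Then $\pi_1,\ldots,\pi_5$ extend with density $1/3+\gamma/121$.
\end{lemma}
\begin{proof}
By symmetry, consider $\pi_5$. Fix $w$, let $H$ be the sum of $h_w$ over the three color classes, and let $D\subseteq U$ be the set of vertices with a neighbor on $C$. By hypothesis, every conflict has length four and nonadjacent ends. Apply Lemma~\ref{lem:two} to the three pairs of color classes, with $p=1/5$ on edges within $U$. On the edges at $C$, use the following values of $20p$.
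\[
\begin{array}{c|ccccc}
S,\ S'&c_1&c_2&c_3&c_4&c_5\\\hline
\{c_1,c_3\},\ \{c_2,c_4\}&6&4&4&6&-\\
\{c_2,c_4\},\ \{c_5\}&-&7&-&4&5\\
\{c_1,c_3\},\ \{c_5\}&4&-&7&-&5
\end{array}
\]
Each column sums to at most $11$. Adding the three inequalities and using~\eqref{eq:dense},
\[2H\ge3W-\tfrac35\sum_e w(e)+\tfrac1{20}w(D)\ge2W+\tfrac1{20}w(D).\]
Also $H\ge3(h_w(\emptyset)-w(D))\ge W+3\gamma W-3w(D)$. Eliminating $w(D)$ gives $H/3\ge(1/3+\gamma/121)W$.
\end{proof}

\begin{lemma}\label{lem:large}
Let $K=\lceil500/\gamma\rceil$, $\delta=1/(1000K)$ and $0<\mu\le1/(2K)$. In every weighted nondegenerate piece satisfying Lemma~\ref{lem:types}(iii), every $\mu$-good state has a $\mu$-good continuation of profit at least $\mu W/2000$.
\end{lemma}
\begin{proof}
We may assume that each vertex of $X$ lies on a $4$-face or on a rim pentagon. Start from $P-X$. For each pentagon $f$, draw inside $f$ private copies of the vertices in $V(f)\cap X$, with edges that restore the boundary of $f$ as a $5$-cycle $f^*$. Call the resulting framed graph $P^*$. Mapping copies to their originals is a homomorphism from $P^*$ to $P$. Let $P'$ be obtained from $P^*$ by omitting the copies that belong to rim pentagons; these copies are attached only to $C$.

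We check that Lemma~\ref{lem:loose} applies to $P'$. Its assumption on $h_w(\emptyset)$ follows by pulling back a random independent set of $P[U]$ with marginals at least $1/3+\gamma$.

Suppose $P'$ has a $4$-cycle. If its image is a $4$-cycle, then the image bounds a face and contains a vertex of $X$. At that vertex it shares two edges with a pentagon, contrary to (P2). Otherwise, two copies of some $x\in X$ have two common neighbors. Then $x$ has degree two in $P$ and lies only on two pentagons, neither a rim face, contrary to our assumption on $X$. So $P'$ has girth five.

Finally, a $5$-cycle of $P'$ other than $C$ that shares an edge with $C$ maps to a rim pentagon. Its vertices outside $C$ therefore form a path of copies, all belonging to one pentagon. That pentagon has two vertices on $C$, so it is a rim face by (P1). But such copies were omitted.

\medskip
\noindent\emph{Claim.} For $0\le j\le5$, there is a random independent set $J$ of $P^*$ with $J\cap V(C)\sim\pi_j$ such that:
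\begin{itemize}
\item the vertices of $U\setminus X$ have marginal $1/3+\delta$, and all copies have marginals in $[1/3,1/3+\delta]$;
\item any two vertices of a cycle $f^*$, not both on $C$, are in $J$ together with probability at most $1/3-1/K$.
\end{itemize}

For $j=0$, pull back the extension~\eqref{eq:pi0} to $P^*$. For $j\ge1$, apply Lemma~\ref{lem:loose} to $P'$. In either case the density is at least $1/3+4/K$. Thin the marginals outside $C$ to $1/3+\delta$. By~\eqref{eq:thin}, a pair has probability at most
\[\frac{(1/3+\delta)^2}{1/3+4/K}\le\frac13-\frac1K.\]
For $j\ge1$, it remains to treat each rim pentagon $f$. Extend the $3$-coloring of $C$ to $C\cup f^*$ uniformly at random, and add to $J$ the copies that have the color of $J\cap V(C)$. Their marginals are $1/3$. There are at most $27$ extensions, so by Lemma~\ref{lem:differ} a pair has probability at most $1/3-1/81$. This proves the claim.

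\medskip
Let $\theta=K\mu$. By Lemma~\ref{lem:decomp}, the given state is $\theta s'+(1-\theta)s''$, where $s'$ is a convex combination of the $\pi_j$ and $s''$ extends in $P$ with density $1/3$. With probability $1-\theta$, use this extension of $s''$, thinned to marginals $1/3$ on $U$, and put $S_f=(S\cup I)\cap V(f)$. With probability $\theta$, take $J$ for $s'$ from the claim. Put $S=J\cap V(C)$ and $I=J\cap(U\setminus X)$, and let $S_f$ be the image of $J\cap V(f^*)$.

In $S_f$, the vertices of $U$ have marginals between $1/3$ and $1/3+\theta\delta=1/3+\mu/1000$. Pairs not contained in $C$ have probability at most $1/3-\theta/K=1/3-\mu$. So the continuation is $\mu$-good. Its profit is
\[\theta\delta\,w(U\setminus X)-\theta\,w(X)/3\ge\theta\delta\,(1-\delta-1/3)W\ge\mu W/2000.\qedhere\]
\end{proof}

\section{Proofs}\label{sec:proofs}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K$ and $\delta$ from Lemma~\ref{lem:large}, then $N$ and $c$ from Lemma~\ref{lem:types}, and then $\mu\le1/(2K)$ and $\eta$ from Lemma~\ref{lem:small}. All are absolute constants. We may assume that $G$ is not bipartite. Fix weights $w$ of total $1$, take the pieces of Lemma~\ref{lem:glue}, and let $W_1$ be the total weight of those satisfying Lemma~\ref{lem:types}(i).

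All surpluses are nonnegative, so Lemma~\ref{lem:glue} with $\cS=\{\nu\}$ gives
\[\alpha_w(G)\ge1/3+cW_1.\]
Next let $\cS$ be the family of $\mu$-good states. In a piece of type (i), take $I=\emptyset$. Let $S_f$ be the image of $S$ under an isomorphism from $C$ to the boundary of $f$ that fixes their common vertices; it exists by (P1). This is a $\mu$-good continuation of profit $-W/3$. In every other piece, Lemma~\ref{lem:small} or Lemma~\ref{lem:large} gives profit at least $\eta W$. Hence
\[\alpha_w(G)\ge1/3+\eta(1-W_1)-W_1/3\ge1/3+\eta-W_1.\]
Eliminating $W_1$, we get $\alpha_w(G)\ge1/3+\varepsilon_0$, where $\varepsilon_0=c\eta/(1+c)$. As $w$ was arbitrary, the theorem follows.
\end{proof}

Let $H$ be a $4$-swept subgraph of a triangle-free plane graph $G$. A \emph{hole} is a face of $H$ that is not a face of $G$. For a hole $Q$, let $G_Q$ be the subgraph of $G$ drawn in its closure.

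\begin{lemma}\label{lem:fill}
There is an absolute constant $\theta>0$ such that the following holds for $0<\beta\le1$. Suppose that each $G_Q$ has a random independent set with marginals at least $1/3+\beta$ on the boundary of $Q$ and at least $1/3+\beta_v$ at each other vertex $v$. Then $G$ has a random independent set with marginals at least $1/3+\theta\beta$ on $H$ and at least $1/3+\theta\beta_v$ at each other vertex $v$.
\end{lemma}
\begin{proof}
Let $\theta=\varepsilon_0^2/4$, with $\varepsilon_0\le1/6$ as above. Take a random independent set of $H$ with all marginals $1/3+\varepsilon_0$, and thin it to $1/3+\theta\beta$. Each vertex is discarded with probability between $\varepsilon_0/2$ and $1/3$.

Let $v_1v_2v_3v_4$ bound a hole $Q$. Before thinning, two opposite vertices occur together with probability at least $3\varepsilon_0$, as they have a common neighbor. It follows that the distribution $s$ on this cycle after thinning gives each of its seven independent sets probability at least $\theta$.

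Thin the given set of $G_Q$ to marginals $1/3+\beta$ on the cycle, and let $s^+$ be its distribution there. Then $s'=(s-\theta s^+)/(1-\theta)$ is a probability distribution with all marginals $1/3$. Under $s'$, opposite singletons are equally likely, and the probabilities of $\{v_1\}$, $\{v_2\}$ and $\emptyset$ sum to $1/3$. So $s'$ is a convex combination of the uniform distributions on the triples
\[\{v_1\},\{v_3\},\{v_2,v_4\};\qquad\{v_2\},\{v_4\},\{v_1,v_3\};\qquad\emptyset,\{v_1,v_3\},\{v_2,v_4\}.\]
By Proposition~\ref{prop:ext}, $s'$ extends to $G_Q$ with all marginals $1/3$. Thus $s=\theta s^++(1-\theta)s'$ extends with the required marginals. Sample these extensions in all holes, conditionally on the set chosen in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:swept}]
In each $G_Q$, average Proposition~\ref{prop:dh} over the four boundary vertices. Lemma~\ref{lem:fill} then applies with $\beta=1/24$ and $\beta_v=0$. It gives a random independent set with marginals at least $1/3$ everywhere and at least $1/3+\theta/24$ on $H$. Take $c=\theta/8$.
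\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We argue as in~\cite{DM}, where it is shown that a triangle-free plane graph whose $4$-swept subgraphs have at most $s$ vertices has tree-width at most $41\sqrt s$. Let $p=\lceil41\sqrt{k/c}\rceil+1$, with $c$ from Theorem~\ref{thm:swept}. In time $2^{O(p)}n$, the algorithm of~\cite{BD} finds a tree decomposition of width at most $5p+4$ or reports that the tree-width exceeds $p$. In the first case, compute $\alpha_w(G)$ by dynamic programming. In the second, some $4$-swept subgraph has weight greater than $k/c$, and the answer is yes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
For (a), repeatedly cut $G$ along separating $4$-cycles. This covers $G$ by at most $k+1$ subgraphs, each $4$-swept. One of them carries at least a $1/(k+1)$ fraction of any given weighting, and Theorem~\ref{thm:swept} applies.

For (b), we show by induction on $d$ that $G$ has a random independent set with marginals at least $1/3+\theta^d\varepsilon_0$. The case $d=0$ is Theorem~\ref{thm:main}. For $d\ge1$, repeatedly delete the interiors of separating $4$-cycles to obtain a $4$-swept subgraph. Each $G_Q$ satisfies the hypothesis for $d-1$, and Lemma~\ref{lem:fill} completes the step.

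For the lower bound, use the extremal graphs of~\cite{Jo,ST} in the form described in~\cite{DV}. The $k$-th of them is a chain of $k$ four-cycles closed off by a path at each end (a $5$-cycle for $k=0$). It has no other $4$-cycles, has $3k+5$ vertices, and has independence number $k+2$. So its fractional chromatic number is at least $3-1/(k+2)$.
\end{proof}

\section{Discussion}
We have not determined the best $\varepsilon$ in Theorem~\ref{thm:main}, and the value given by our proof is very small. As noted in~\cite{DM}, a construction of Pirnazar and Ullman~\cite{PU} shows that $\varepsilon\le1/4$ already for girth five. Our constant is effective: Kr\"uger's inequality $35\alpha\ge17n-3m$ for graphs of girth five with $n$ vertices and $m$ edges~\cite{Kr} allows $\gamma_0=1/105$ in Proposition~\ref{prop:dm}.

Theorem~\ref{thm:range}(a) has the right order of magnitude, but we do not know whether the exponential in (b) can be replaced by $c/(d+1)$. More ambitiously, the unweighted results of~\cite{DV} suggest the following question, which we could not settle. Is $3-\chi_f(G)$ at least $c/(\ell+1)$, where $\ell$ is the number of $4$-cycles in a longest reduced Thomas--Walls subgraph of $G$?

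\begin{thebibliography}{99}
\bibitem{Ak} V.~A. Aksionov. On continuation of $3$-colouring of planar graphs (in Russian). \emph{Diskret. Analiz} 26 (1974), 3--19.
\bibitem{BD} H.~L. Bodlaender, P.~G. Drange, M.~S. Dregi, F.~V. Fomin, D.~Lokshtanov and M.~Pilipczuk. A $c^kn$ $5$-approximation algorithm for treewidth. \emph{SIAM J. Comput.} 45 (2016), 317--378.
\bibitem{BKKP} M.~Bonamy, F.~Kardo\v{s}, T.~Kelly and L.~Postle. Fractional vertex-arboricity of planar graphs. arXiv:2009.12189.
\bibitem{BKLY} O.~V. Borodin, A.~V. Kostochka, B.~Lidick\'y and M.~Yancey. Short proofs of coloring theorems on planar graphs. \emph{European J. Combin.} 36 (2014), 314--321.
\bibitem{CMNN} M.~Chen, G.~MacGillivray, R.~Naserasr and S.~Nasserasr. Homomorphism bounds and the fractional chromatic number of partial $t$-trees. arXiv:2612.50640.
\bibitem{CLW} S.~Chen, J.~Li and Z.~Wang. Frustration index of a signed planar graph and the feedback vertex set. arXiv:2607.17983.
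\bibitem{DH} Z.~Dvo\v{r}\'ak and X.~Hu. Fractional coloring of planar graphs of girth five. \emph{SIAM J. Discrete Math.} 34 (2020). arXiv:1809.05439.
\bibitem{DMMP} Z.~Dvo\v{r}\'ak, T.~Masa\v{r}\'ik, J.~Mus\'ilek and O.~Pangr\'ac. Triangle-free planar graphs with the smallest independence number. arXiv:1606.06265.
\bibitem{DM} Z.~Dvo\v{r}\'ak and M.~Mnich. Large independent sets in triangle-free planar graphs. \emph{SIAM J. Discrete Math.} 31 (2017). arXiv:1311.2749.
\bibitem{DSV} Z.~Dvo\v{r}\'ak, J.-S. Sereni and J.~Volec. Fractional coloring of triangle-free planar graphs. \emph{Electron. J. Combin.} 22 (2015), P4.11.
\bibitem{DV} Z.~Dvo\v{r}\'ak and J.~Venters. Triangle-free planar graphs with small independence number. arXiv:1702.02888.
\bibitem{EJ} J.~Edmonds and E.~L. Johnson. Matching, Euler tours and the Chinese postman. \emph{Math. Programming} 5 (1973), 88--124.
\bibitem{Gr} H.~Gr\"otzsch. Ein Dreifarbensatz f\"ur dreikreisfreie Netze auf der Kugel. \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 8 (1959), 109--120.
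\bibitem{Ha} F.~Hadlock. Finding a maximum cut of a planar graph in polynomial time. \emph{SIAM J. Comput.} 4 (1975), 221--225.
\bibitem{Jo} K.~F. Jones. Minimum independence graphs with maximum degree four. In \emph{Graphs and Applications}, Wiley, 1985.
\bibitem{KY} A.~Kostochka and M.~Yancey. Ore's conjecture for $k=4$ and Gr\"otzsch's theorem. \emph{Combinatorica} 34 (2014), 323--329.
\bibitem{Kr} O.~Kr\"uger. An invariant for minimum triangle-free graphs. \emph{Australas. J. Combin.} 74 (2019).
\bibitem{PU} A.~Pirnazar and D.~H. Ullman. Girth and fractional chromatic number of planar graphs. \emph{J. Graph Theory} 39 (2002), 201--217.
\bibitem{ST} R.~Steinberg and C.~A. Tovey. Planar Ramsey numbers. \emph{J. Combin. Theory Ser. B} 59 (1993), 288--296.
\end{thebibliography}
\end{document}
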